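\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\qm}{\text{qm}}
\newcommand{\mb}{\text{mb}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Fluctuation pressure of a fluid membrane between walls
from its height distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constant $\al$ in the pressure law of a fluid membrane between two
hard walls is the minimum of a functional of the height distribution.
We construct this functional through six loops.
In this formulation the hard walls correspond to a finite value of the
expansion parameter, and scaling locates the leading singularity.
Resummation gives $\al=0.0819\pm0.0002$, to be compared with the best
previous estimate $0.0821\pm0.0005$.
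Without using perturbation theory, we also prove that $\al<0.102$.
\end{abstract}

\maketitle

\section{Introduction}

Thermal undulations make fluid membranes repel each other and any wall
that confines them \cite{He}.
For small slopes, a tensionless membrane with height $\vp(x)$ and bending
rigidity $\kappa$ has the energy
\begin{equation}
E=\frac{\kappa}{2}\int_A d^2x\,[\p^2\vp(x)]^2 .
\end{equation}
Between parallel hard walls at a distance $d$, and for infinite area $A$,
it exerts the pressure
\begin{equation}
p=\al\,\frac{(k_BT)^2}{\kappa(d/2)^3}
\end{equation}
with a universal number $\al$.

Monte Carlo simulations gave $\al=0.079\pm0.002$ (Janke, Kleinert, and
Meinhart \cite{JKM}),
\begin{equation}
\label{mc}
\al=0.0798\pm0.0003
\end{equation}
(Gompper and Kroll \cite{GK}), and more recently $0.081\pm0.002$
(Auth and Gompper \cite{AG}).
Kleinert \cite{Kl} replaced the walls by a smooth potential and found
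$\pi^2/128\approx0.0771$ by analogy with a particle in a box.
Bachmann, Kleinert, and Pelster \cite{BKP} obtained $0.0797$ at four loops.
Kastening carried the expansion to five \cite{Ka1} and six \cite{Ka2}
loops and arrived at
\begin{equation}
\label{old}
\al=0.0821\pm0.0005 ,
\end{equation}
in conflict with (\ref{mc}).
Self-similar approximants of the same series give nearly the same number
\cite{YYG}.
These resummations must extrapolate to infinite coupling, and the error
in (\ref{old}) is largely due to the unknown exponent governing that limit.

Here we obtain two results.
The first is a sharper estimate, extracted from the Feynman integrals of
\cite{Ka2} by a method that needs no such exponent.
Like (\ref{old}), it is the outcome of a resummation and not a theorem.
The second is a proven upper bound, of which we know no counterpart in
the literature.

In Sec.~\ref{model}, we express $\al$ through the height distribution, and
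in Sec.~\ref{box}, we treat the corresponding quantum mechanics (QM)
problem.
In Sec.~\ref{fixed}, we resum the six-loop functional for a fixed
distribution, which is then allowed to relax in Sec.~\ref{relax}.
The bound is proved in Sec.~\ref{bound}, and Sec.~\ref{summary} contains a
discussion.
The diagrammatic details are given in the appendix.

\section{Modeling of the hard walls}
\label{model}

We use units with $k_BT=\kappa=1$ and $d=2$, in which $\al$ is the
confinement free energy per area.
For a potential $V$ and periodic boundary conditions, let
\begin{equation}
f[V]=-\lim_{A\to\infty}\frac1A\ln\int{\cal D}\vp\,
e^{-E-\int d^2x\,V(\vp)} ,
\end{equation}
normalized such that the nonzero modes integrate to one for $V=0$.
As in the perturbative work, the walls are made hard after $A\to\infty$:
\begin{equation}
\label{def}
\al=\lim_{\lambda\to\infty}f[V_\lambda],\qquad
V_\lambda=\lambda\max(|\vp|-1,0)^2 .
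\end{equation}

The functional $f$ is concave, and its derivative is the probability
density $\rho$ of the height at one point.
Following the familiar construction of density functional and large
deviation theory \cite{HK,DV}, we define
\begin{equation}
\Phi[\rho]=\sup_V\Big(f[V]-\int V\rho\Big).
\end{equation}
Then $f[V]=\min_\rho(\Phi[\rho]+\int V\rho)$, so that $\al$ is the minimum
of $\Phi$ over densities supported in $[-1,1]$.

Since $E$ is invariant under a common rescaling of $x$ and $\vp$,
\begin{equation}
\Phi[\rho]=\frac{\gamma[\rho]}{128\,\sigma^2},
\end{equation}
where $\sigma^2$ is the variance and $\gamma$ depends only on the shape of
$\rho$.
For $V=m^4\vp^2/2$ one has $f=m^2/8$ and $\sigma^2=1/(8m^2)$, hence
$\gamma=1$ for a Gaussian.

From now on we measure heights by $\theta=\pi\vp/2$.
We denote the cumulants of $\theta$ by $c_n$ and put $a=c_4/c_2^2$ and
$b=c_6/c_2^3$.
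In the loop expansion, $a$ is of first and $b$ of second order.
The appendix shows that through six loops, i.e., through fifth order,
\begin{align}
\label{gamma}
\gamma={}&1+A_2a^2+A_3a^3+A_4a^4+A_5a^5\nonumber\\
&+B\,(b-B_2a^2-B_3a^3)^2(1-B_1a),
\end{align}
with the coefficients of Table~\ref{coeffs}.

\begin{table}[t]
\caption{\label{coeffs}Coefficients of (\ref{gamma}).}
\begin{tabular}{c|c|c}
\hline\hline
 & QM & membrane\\\hline
$A_2$ & $1/6$ & $0.201149$\\
$A_3$ & $-1/4$ & $-0.313442$\\
$A_4$ & $11/108$ & $0.137290$\\
$A_5$ & $-139/432$ & $-0.409072$\\
$B$ & $1/120$ & $0.01127022$\\
$B_1$ & $10$ & $10.14606$\\
$B_2$ & $35/3$ & $11.51396$\\
$B_3$ & $80/3$ & $26.07637$\\
\hline\hline
\end{tabular}
\end{table}

\section{QM particle in a box}
\label{box}

In QM, $\Phi$ is the kinetic energy of the wave function $\sqrt\rho$.
With the normalization $\gamma=1$ for a Gaussian, this means
\begin{equation}
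\gamma_\qm=c_2J,\qquad J=\int d\theta\,\frac{\rho'^2}{\rho}.
\end{equation}
Thus only $\Delta=\gamma_\mb-\gamma_\qm$ has to be resummed, and
\begin{equation}
\label{F}
\al=\frac{\pi^2}{512}\min_\rho F,\qquad F=J+\frac{\Delta}{c_2}.
\end{equation}
For $\Delta=0$, the minimum is $J=4$ at $\rho\propto\cos^2\theta$, which
gives $\pi^2/128$.

We connect this density to the Gaussian by the family
\begin{equation}
\rho_\nu\propto\cos^{2\nu}\theta,\qquad \ep=\frac{1}{\nu+1/2}.
\end{equation}
Every member vanishes at the walls, and $\nu=1$ corresponds to $\ep=2/3$.
The characteristic function of $\rho_\nu$ is
\begin{equation}
\label{char}
\av{e^{iq\theta}}=\frac{\Gamma(n)^2}{\Gamma(n+q/2)\Gamma(n-q/2)},
\qquad n=\nu+1 .
\end{equation}
Hence $c_2=\psi'(n)/2$, $c_4=-\psi'''(n)/8$, and $c_6=\psi^{(5)}(n)/32$,
where $\psi$ is the digamma function.
It follows that
\begin{equation}
\label{ab}
a=-\ep+\tfrac13\ep^3+O(\ep^5),\qquad b=6\ep^2+O(\ep^4).
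\end{equation}
Direct integration gives $J=4\nu^2/(2\nu-1)$, so that
\begin{align}
\label{gqm}
\gamma_\qm&=\frac{2\nu^2\psi'(\nu+1)}{2\nu-1}\nonumber\\
&=1+\tfrac16\ep^2+\tfrac14\ep^3+\tfrac{31}{120}\ep^4
+\tfrac{11}{48}\ep^5+\cdots .
\end{align}
Inserting (\ref{ab}) and the QM column of Table~\ref{coeffs} into
(\ref{gamma}) reproduces this series, which checks the combinatorics of
the appendix.

\section{$\al$ from resummation at fixed shape}
\label{fixed}

Along $\rho_\nu$, Eqs.~(\ref{gamma}) and (\ref{ab}) yield
\begin{align}
\label{Delta}
\Delta={}&0.034483\,\ep^2+0.063442\,\ep^3\nonumber\\
&+0.087514\,\ep^4+0.102126\,\ep^5+\cdots,
\end{align}
where $\ep^{L-1}$ stems from $L$ loops.

The growth of these coefficients has a simple origin.
By scale invariance, a patch of membrane held at a small distance $z$ from
a wall has a lateral size proportional to $z$ and costs a free energy of
order one.
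The wall region therefore contributes $\int\rho\,dz/z^2$ to $\Phi$, up to
a factor.
For $\rho\sim z^{2\nu}$ this produces a simple pole at $\nu=1/2$, i.e., at
$\ep=1$, as is explicit for QM in (\ref{gqm}).
This scaling argument is our only assumption about the location and type
of the singularity.
We incorporate it in three ways.

\emph{Variant A.}
We write $\Delta=\ep^2P(\ep)/(1-\ep)$ and truncate
\begin{align}
P={}&0.034483+0.028959\,\ep\nonumber\\
&+0.024072\,\ep^2+0.014612\,\ep^3+\cdots .
\end{align}

\emph{Variant B.}
We replace $P$ by its $[L-4/1]$ Pad\'e approximant, which continues the
last two known terms geometrically.

\emph{Variant C.}
We match (\ref{Delta}) to a linear combination of the first $L-2$ of the
exactly known shape functionals $\gamma_\qm-1$, $S$, $a^2$, and $a^3$.
The first carries the pole.
The second, $S=\ln(2\pi e c_2)-2h$ with $h=-\int\rho\ln\rho$, is the
analog of $\gamma-1$ for a zero-dimensional integral.
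For $\rho_\nu$,
\begin{gather}
h=\ln\frac{\sqrt\pi\,\Gamma(\nu+\frac12)}{\Gamma(\nu+1)}
+\nu\big[\psi(\nu+1)-\psi(\nu+\tfrac12)\big],\nonumber\\
S=\tfrac1{24}\ep^2+\tfrac1{24}\ep^3+\tfrac{29}{2880}\ep^4
-\tfrac3{160}\ep^5+\cdots .
\end{gather}
At six loops, the matching gives
\begin{align}
\Delta\approx{}&0.38619\,(\gamma_\qm-1)-0.8501\,S\nonumber\\
&+0.00554\,a^2-0.00231\,a^3 .
\end{align}
At $\nu=1$ one has $\gamma_\qm=1.289868$, $S=0.030369$, and
$a=-0.593763$, with $\nu$ derivatives $-0.80823$, $-0.04686$, and
$0.32128$.

\begin{table}[t]
\caption{\label{fixedres}$\Delta$ at $\nu=1$ through $L$ loops.
The last two rows give six-loop values of $\p_\nu\Delta$ and of the ratio
$\beta$ of the residues of $\gamma_\mb$ and $\gamma_\qm$ at $\ep=1$.}
\begin{tabular}{c|ccc}
\hline\hline
 & A & B & C\\\hline
$L=3$ & 0.04598 & & 0.05997\\
$L=4$ & 0.07172 & 0.10446 & 0.08365\\
$L=5$ & 0.08598 & 0.10371 & 0.08693\\
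$L=6$ & 0.09176 & 0.09568 & 0.08856\\\hline
$\p_\nu\Delta$ & $-0.2924$ & $-0.3151$ & $-0.2752$\\
$\beta$ & 1.44 & 1.53 & 1.39\\
\hline\hline
\end{tabular}
\end{table}

The results are listed in Table~\ref{fixedres}.
Variants A and C increase with $L$, while B decreases.
With $c_2=0.322467$, the six-loop values of $\Phi[\rho_1]$ are $0.0826$,
$0.0828$, and $0.0824$.
They overestimate $\al$, because $\rho_1$ is not the minimizer of
(\ref{F}).

\section{$\al$ from relaxation of the shape}
\label{relax}

To find the minimum, we write
\begin{equation}
\rho=\rho_1\Big(1+\sum_{j=3,5,\ldots}\eta_j
\frac{\cos j\theta}{\cos\theta}\Big),
\end{equation}
so that $J=4+\sum_j(j^2-1)\eta_j^2+\cdots$.
The relaxation lowers $F$ by about one percent, and it suffices to treat
it to second order in the $\eta_j$.

The mode $j=3$ is the mixture $(1-t)\rho_\nu+t\rho_{\nu+1}$ at $\nu=1$,
with $\eta_3=t/3$.
For general $\nu$, Eq.~(\ref{char}) shows that the derivatives of $c_2$,
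$c_4$, and $c_6$ at $t=0$ are $-1/(2n^2)$, $3/(2n^4)$, and $-45/(4n^6)$.
Therefore
\begin{align}
\p_ta&=4\ep^2-10\ep^3+15\ep^4-\tfrac{33}{2}\ep^5+\cdots,\nonumber\\
\p_tb&=-72\ep^3+252\ep^4+\cdots .
\end{align}
Each derivative raises the order by one, so (\ref{gamma}) again determines
four terms:
\begin{align}
\p_t\gamma_\qm&=-\ep^3\big(\tfrac43-\tfrac13\ep+\tfrac7{10}\ep^2
+\tfrac2{15}\ep^3\big),\nonumber\\
\p_t\Delta&=-\ep^3\big(0.27586+0.07165\,\ep\nonumber\\
&\qquad\qquad+0.0911\,\ep^2+0.1118\,\ep^3\big).
\end{align}
The terms of the quotient decrease rapidly,
\begin{equation}
\frac{\p_t\Delta}{\p_t\gamma_\qm}
=0.2069+0.1055\,\ep-0.0139\,\ep^2+0.0043\,\ep^3 .
\end{equation}
At $\nu=1$, where $\p_t\gamma_\qm=-1/2$ exactly, this gives
$\p_t\Delta=-0.136$.
Factoring out the pole as in variant A gives $-0.137$, which we adopt.

For the curvature in $t$, we approximate the change of $\Delta$ by $0.274$
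times that of $\gamma_\qm$ also at second order.
Then
\begin{equation}
F(t)\approx1.274\big(4+\tfrac89t^2\big)
+\frac{\Delta-0.274\,\gamma_\qm}{c_2-t/8},
\end{equation}
where the quantities in the fraction are taken at $t=0$.
This has $\p_t^2F=2.02$, and minimization lowers $F$ by
$R_3=(\p_tF)^2/4.04$.

The modes $j\ge5$ probe the wall region.
We give them the stiffness $\beta J$ with $\beta=1.4$, as suggested by the
residues in Table~\ref{fixedres}.
With $G_j=\p F/\p\eta_j$, they lower $F$ by
\begin{equation}
R_>=\sum_{j\ge5}\frac{G_j^2}{4\beta(j^2-1)} .
\end{equation}
One combination of the $G_j$ is known.
A change of $\nu$ has the components
$d_j=(-1)^{(j+1)/2}\,4/(j^2-1)$, with $d_3=1/2$.
Hence
\begin{align}
G&\equiv\sum_{j\ge5}d_jG_j=\big(\p_\nu-\tfrac32\p_t\big)F\nonumber\\
&=\big(\p_\nu\Delta-\tfrac32\p_t\Delta+0.04514\,\Delta\big)/c_2 .
\end{align}
We write $R_>=\zeta G^2/(8\beta)$.
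Since $\sum_{j\ge5}d_j^2(j^2-1)=2$, the Cauchy-Schwarz inequality gives
$\zeta\ge1$.
If the $d_jG_j$ have a common sign and $|G_j|$ decreases, as for a
response that is a power or a logarithm of the distance from the wall,
then $|G_5|\le6|G|$ and $\zeta\le3$.
We take $\zeta=2\pm1$.

\begin{table}[t]
\caption{\label{relaxres}Six-loop results, with
$\al=\frac{\pi^2}{512}(F[\rho_1]-R_3-R_>)$.}
\begin{tabular}{c|ccc}
\hline\hline
 & A & B & C\\\hline
$F[\rho_1]$ & 4.2845 & 4.2967 & 4.2747\\
$\p_tF$ & $-0.3146$ & $-0.3098$ & $-0.3184$\\
$G$ & $-0.257$ & $-0.327$ & $-0.204$\\
$R_3$ & 0.0245 & 0.0238 & 0.0251\\
$R_>$ & 0.0118 & 0.0190 & 0.0074\\\hline
$\al$ & 0.08189 & 0.08200 & 0.08177\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{relaxres} collects the results.
The variants agree better after the relaxation than before it, because a
larger $\Delta$ also drives a larger relaxation.
An error of $0.01$ in $\p_t\Delta$ shifts $R_3$ and $R_>$ in opposite
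directions and changes $\al$ by about $2\times10^{-5}$.

\section{$\al$ bounded from above}
\label{bound}

We now prove that the constant defined by (\ref{def}) satisfies
\begin{equation}
\label{theorem}
\al<0.102 .
\end{equation}
The proof applies the Gibbs variational principle to a non-Gaussian trial
measure whose height distribution is known exactly.

\subsection{Trial measure}

Let $U$ be smooth and even, with $0<M_0\le U''\le M_1<\infty$.
Let $\xi$ be unit Gaussian white noise, and let $\vp$ be the unique
solution of
\begin{equation}
\label{ps}
-\p^2\vp+U'(\vp)=\xi .
\end{equation}
On the infinite plane, $\vp(x)$ has the probability density
\begin{equation}
\label{dr}
\rho\propto e^{-4\pi U}.
\end{equation}
This is the dimensional reduction of Parisi and Sourlas \cite{PS}.
Building on \cite{KLP}, Albeverio, De Vecchi, and Gubinelli \cite{ADG}
proved it whenever $U$ is a positive mass term plus a smooth positive
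convex function that grows, together with its first two derivatives, at
most exponentially.
This covers our case.

We use (\ref{ps}) on a periodic square.
Inside the square, the difference between the periodic and the planar
solution for the same noise is annihilated by $-\p^2+c(x)$ with some
$c\ge M_0$.
By the maximum principle, it decays exponentially away from the boundary.
Also, $\vp(x)$ is a Lipschitz function of $\xi$, uniformly for large $A$,
and so has uniformly Gaussian tails.
Thus one-point averages converge to those of (\ref{dr}) as $A\to\infty$.

We put $M(x)=U''(\vp(x))$ and $\bar M=\av M$.
Integration by parts in (\ref{dr}) gives $\av{U'^2}=\bar M/4\pi$.

\subsection{Relative entropy}

Fix $r>1$ and a function $w(k)$ with $1\le w\le r$.
Let $f_w$ be the free energy for the propagator $1/(wk^4)$, again
normalized to the free theory.
That Gaussian field is the sum of a membrane of rigidity $r$ and an
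independent Gaussian field.
For even convex $V$, Anderson's inequality \cite{An} states that adding
such a field cannot increase the average of $e^{-\int V}$.
(Integration over the zero mode preserves evenness and log-concavity.)
Rescaling $x$ shows that the membrane of rigidity $r$ has the free energy
$f[rV]/r$.
With the Gibbs inequality, we obtain
\begin{equation}
\label{gibbs}
\frac1r f[rV]\le f_w[V]\le
\limsup_{A\to\infty}\frac{\cal S}{A}+\av{V},
\end{equation}
where $\cal S$ is the entropy of the trial measure relative to the
Gaussian measure with propagator $1/(wk^4)$.

To compute $\cal S$, project (\ref{ps}) onto the modes below a momentum
cutoff and leave the other modes Gaussian.
The cutoff will be removed before $A\to\infty$.
The map $\vp\mapsto\xi$ is one to one, with Jacobian matrix $H=-\p^2+M$.
In a real orthonormal Fourier basis, and with $u=k^2$,
\begin{equation}
\label{S}
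{\cal S}=\frac12\sum_{k\ne0}
\big[wu^2\av{\vp_k^2}-1-\ln(wu^2)\big]+\av{\tr\ln H},
\end{equation}
up to a zero-mode term that is negligible compared with $A$.

Gaussian integration by parts gives
$\av{\xi_k\vp_k}=\av{(H^{-1})_{kk}}\equiv Q_k$.
Squaring $u\vp_k-\xi_k=-U'_k$, we find
\begin{equation}
u^2\av{\vp_k^2}=2uQ_k-1+\av{U_k'^{\,2}} .
\end{equation}
Operator convexity of the inverse implies
$Q_k\ge\bar Q_k\equiv1/(u+\bar M)$.
In the nonnegative terms $wu(Q_k-\bar Q_k)$ and $w\av{U_k'^{\,2}}$, we may
therefore replace $w$ by $r$.
Since $\sum_kuQ_k=\av{\tr(1-MH^{-1})}$, this yields
\begin{equation}
\label{Sbound}
{\cal S}\le\frac r2A\av{U'^2}+\sum_{k\ne0}\iota(u/\bar M)+D ,
\end{equation}
where
\begin{gather}
\iota(y)=\frac w2\,\frac{y-1}{y+1}-\frac{1+\ln w}2
+\ln\Big(1+\frac1y\Big),\nonumber\\
D=\av{\tr\ln H-r\tr MH^{-1}}-(M\to\bar M).
\end{gather}
The cutoff can be removed in $D$, because the term linear in $M-\bar M$
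has zero mean and $(-\p^2+\bar M)^{-1}$ is a Hilbert-Schmidt operator in
two dimensions.

We choose $w=r$ for $y\le(r+1)/(r-1)$ and $w=(y+1)/(y-1)$ beyond this
point, where $\iota=\frac12\ln(1-y^{-2})$.
The sum in (\ref{Sbound}), divided by $A$, then tends to $\bar MI/4\pi$
with
\begin{equation}
I=\int_0^\infty\!\iota\,dy
=\frac{r+1}2-(r-1)\ln\frac{2r}{r-1}-\frac{\ln r}2 .
\end{equation}

\subsection{Bound on the determinant}

We estimate $D$ by combining the Feynman-Kac formula with Jensen's
inequality, a method due to Lieb \cite{Li}.
Write $\ln H$ and $H^{-1}$ as integrals of $e^{-\tau H}$, and put
$s=\bar M\tau$.
Let $Y_s$ be the time integral of $M$ along a closed Brownian path of
duration $\tau$.
The diagonal of the free heat kernel tends to $1/(4\pi\tau)$, and
$M\ge M_0$ suppresses large $\tau$ exponentially.
Hence, for $A\to\infty$,
\begin{equation}
\frac DA=\frac{\bar M}{4\pi}\int_0^\infty\frac{ds}{s^2}
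\big[\av{\chi_r(Y_s)}-\chi_r(s)\big],
\end{equation}
where $\chi_r(y)=1-(1+ry)e^{-y}$.
With $\chi\equiv\chi_1$, we have $\chi_r=r\chi+(r-1)(e^{-y}-1)$.

The path is independent of the translation-invariant field $M$.
Thus $Y_s$ is an average of variables that are each distributed like $sv$,
where $v=M/\bar M$.
It follows that $\av{Y_s}=s$, and that
\begin{equation}
\label{jensen}
\av{g(Y_s)}\le\av{g(sv)}\quad\text{for convex }g .
\end{equation}
Taking $g=e^{-y}$ and integrating over $s$, we get
\begin{gather}
\frac DA\le\frac{\bar M}{4\pi}\big[r\delta+(r-1)\av{v\ln v}\big],
\nonumber\\
\delta=\int_0^\infty\frac{ds}{s^2}\av{\chi(Y_s)}-1 .
\end{gather}
Here we used $\int^s\chi(y)\,dy/y^2=-(1-e^{-s})/s$.

We now choose $e^{-4\pi U}=\cos^{5/2}\theta$, with the regularization
described below.
Then
\begin{gather}
\frac{\bar M}{4\pi}=\frac{25}{384},\qquad v=\frac{3}{5\cos^2\theta},
\nonumber\\
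-\av{v\ln\cos^2\theta}=\psi(\tfrac54)-\psi(\tfrac34)=4-\pi ,
\end{gather}
so that $\av{v\ln v}=4-\pi+\ln\frac35<0.3476$.
The function $\chi$ is convex on $[0,1]$ and concave beyond, and its
largest slope is $1/e$.

For $s\ge6/5$, the tangent to $\chi$ at $s$ lies above $\chi$ on
$[3s/5,\infty)$.
This is clear on $[1,\infty)$.
On $[0,1]$, the tangent minus $\chi$ is concave, so only the end point
$3s/5$ has to be checked.
There the condition reads
\begin{equation}
\label{tangent}
\ln(1+\tfrac35s)+\tfrac25s-\ln(1+s+\tfrac25s^2)>0 .
\end{equation}
The left-hand side exceeds $0.001$ at $s=6/5$, and its derivative has the
sign of $3s^2+5s-5$, which is positive.
Since $Y_s\ge3s/5$, we conclude that $\av{\chi(Y_s)}\le\chi(s)$ in this
range.

For $s<6/5$, we use (\ref{jensen}) with the convex majorant $g$ that
equals $\chi$ up to $y_0=18/25$ and continues linearly with slope $1/e$.
Because $6v/5=y_0/\cos^2\theta\ge y_0$, the integral
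\begin{equation}
\int_0^{6/5}\frac{ds}{s^2}\av{g(sv)}
=\Big\langle v\int_0^{y_0/\cos^2\theta}\frac{g(y)}{y^2}\,dy\Big\rangle
\end{equation}
is elementary.
Adding both ranges gives
\begin{align}
\delta\le{}&\frac{1-e^{-6/5}}{6/5}-\frac{1-e^{-y_0}}{y_0}
+\frac{4-\pi}{e}-\frac25\Big[\frac1e-\frac{\chi(y_0)}{y_0}\Big]
\nonumber\\
={}&0.58234-0.71284+0.31579-0.05672\nonumber\\
<{}&0.1286 .
\end{align}

To meet the assumptions on $U$, replace $U''$ by a smoothed version of
$\min(U'',M_1)$, continued as $M_1$ beyond the walls, and let
$M_1\to\infty$ after $A\to\infty$.
By (\ref{dr}), the modified region has probability $O(M_1^{-7/4})$ and
Gaussian tails of width $O(M_1^{-1/2})$.
All of the above averages therefore converge to the stated values, and
$\av{V_\lambda}\to0$ for every $\lambda$.
The strict inequality (\ref{tangent}) persists under the small change of
the minimum of $v$.

Finally, we take $r=11/10$, for which $I<0.6933$.
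Equations (\ref{gibbs}) and (\ref{Sbound}) give, for every $\lambda$,
\begin{align}
f[rV_\lambda]&\le\frac{25}{384}\,r
\Big[\frac r2+I+r\delta+(r-1)\av{v\ln v}\Big]\nonumber\\
&<\frac{25}{384}\times1.1\times1.4196<0.1017 .
\end{align}
Letting $\lambda\to\infty$ proves (\ref{theorem}).

\section{Summary and Discussion}
\label{summary}

We have written the pressure constant as the minimum of a functional of
the height distribution, subtracted the exactly known QM functional, and
resummed the six-loop remainder at a finite expansion parameter.

Following the rule of \cite{Ka2}, we take the midpoint and half the range
of the six-loop values in Table~\ref{relaxres}.
This gives $0.08189\pm0.00012$.
The uncertainty of $\zeta$ contributes a further $0.00012$.
For the approximate stiffnesses and the neglected cubic and mixed terms,
we allow ten percent of the relaxation, or $0.00007$.
Adding these in quadrature, we obtain
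\begin{equation}
\label{result}
\al=0.0819\pm0.0002 .
\end{equation}
This interval lies inside (\ref{old}) and is $2.5$ times narrower.
It exceeds the Monte Carlo value (\ref{mc}) by about six times the
combined error, and it agrees with the later simulation \cite{AG}.
The discrepancy noted in \cite{Ka2} thus persists when the extrapolation
to infinite coupling is eliminated.

The error in (\ref{result}) is an estimate.
It relies on the scaling argument for the pole, on the assumed range of
$\zeta$, and on the spread of three resummations of a series with four
terms.
Since (\ref{result}) and (\ref{old}) use the same Feynman integrals, they
are independent only in their method.

The bound (\ref{theorem}) is free of these assumptions.
It lies about $24\%$ above (\ref{result}), however, and does not decide
between (\ref{result}) and (\ref{mc}).
A rigorous decision in favor of the perturbative value would require a
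lower bound above $0.0801$, which we have not obtained.

\appendix*
\section{Feynman diagrams}

We set $m=1$, so that $\sigma^2=1/8$, and write
\begin{equation}
V=\tfrac12\vp^2-\sum_{n=2,4,\ldots}\frac{j_n}{n!}\,
\text{He}_n(\vp/\sigma)
\end{equation}
with Hermite polynomials $\text{He}_n$.
This normal ordering removes all diagrams in which a line returns to its
own vertex.
A remaining diagram with $\ell$ lines and $n_v$ vertices has the value
$N=8^\ell I^{D=2}$ for the membrane and $N=2^\ell4^{n_v-1}I^{D=1}$ for QM.
The integrals $I$, the combinatorial factors, and the labels $l$-$n$ are
those of the last table of \cite{Ka2}.
The values we need are listed in Table~\ref{ints}.

\begin{table}[t]
\caption{\label{ints}Normalized integrals $N_{l\text{-}n}$, converted from
\cite{Ka2}.}
\begin{tabular}{c|cc||c|cc}
\hline\hline
 & QM & membrane & & QM & membrane\\\hline
3-1 & 2 & 1.657143 & 6-2 & 568/9 & 33.56989\\
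4-1 & 6 & 4.279160 & 6-3 & 734/9 & 48.53560\\
5-1 & 20 & 12.66903 & 6-4 & 538/9 & 30.64964\\
5-2 & 76/3 & 17.47968 & 6-5 & 160/3 & 25.54013\\
5-3 & 56/3 & 11.26657 & 6-7 & 130/9 & 8.427853\\
5-4 & 14/3 & 3.161876 & 6-8 & 40/3 & 7.384901\\
5-7 & 4/3 & 0.985882 & 6-19 & 32/9 & 2.210147\\
6-1 & 70 & 40.22774 & & & \\
\hline\hline
\end{tabular}
\end{table}

Let $x=j_4$, $y=j_6$, and $N=N_{3\text{-}1}$.
The coupling $x$ is of first order, $y$ and $j_2$ are of second order, and
$j_8$ is of third order.
Diagrams with a mass insertion follow by differentiation with respect to
$m^4$.
The terms of $-f$ that contain $j_2$ are
\begin{equation}
j_2^2(1+2x)+\frac{j_2}{12}
\big[5Nx^2+(8N_{4\text{-}1}+10N)x^3+Nxy\big].
\end{equation}
Fixing the variance amounts to making this expression stationary in $j_2$.
Doing so cancels diagrams 6-6 and 6-13 and supplies the last terms of
$w_4$ and $w_5$ below.
The only term with $j_8$ is $j_8x^2N^2/1152$, from diagram 6-17.
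In the Legendre transform it cancels against the part $35a^2$ of
$\av{\text{He}_8}$, so the eighth cumulant first enters at seven loops.

What remains is
\begin{align}
W={}&\frac{N}{48}x^2+w_3x^3+w_4x^4+w_5x^5
+\frac{N_{5\text{-}7}}{1440}y^2\nonumber\\
&+\frac{N_{5\text{-}4}}{72}x^2y
+\frac{2N_{6\text{-}7}+N_{6\text{-}8}}{48}x^3y
+\frac{N_{6\text{-}19}}{192}xy^2,
\end{align}
with $w_3=N_{4\text{-}1}/48$ and
\begin{align}
w_4={}&\frac{N_{5\text{-}1}}{128}+\frac{N_{5\text{-}2}}{144}
+\frac{N_{5\text{-}3}}{32}-\frac{25N^2}{576},\nonumber\\
w_5={}&\frac{N_{6\text{-}1}}{320}+\frac{N_{6\text{-}2}}{32}
+\frac{N_{6\text{-}3}}{48}+\frac{N_{6\text{-}4}}{16}\nonumber\\
&+\frac{N_{6\text{-}5}}{120}-\frac{5NN_{4\text{-}1}}{36}.
\end{align}
For the membrane, $w_4=0.453254$ and $w_5=3.329480$.

Since $\av{\text{He}_4}=a$ and $\av{\text{He}_6}=b$, the quantity
$(\gamma-1)/16$ is the stationary value of $ax/24+by/720-W$.
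Eliminating first $y$ and then $x$ gives (\ref{gamma}).
With $K=N/24$, the coefficients are
\begin{gather}
A_2=\frac1{3N},\qquad A_3=-\frac{N_{4\text{-}1}}{3N^3},\nonumber\\
A_4=\frac{16}{N^4}\Big(\frac{9w_3^2}{2K}-w_4\Big),\nonumber\\
A_5=\frac{16}{N^5}\Big(\frac{12w_3w_4}{K}-\frac{27w_3^3}{K^2}-w_5\Big),
\nonumber\\
B=\frac1{90N_{5\text{-}7}},\quad
B_1=\frac{15N_{6\text{-}19}}{2NN_{5\text{-}7}},\quad
B_2=\frac{10N_{5\text{-}4}}{N^2},\nonumber\\
B_3=\frac{15}{N^3}\Big(2N_{6\text{-}7}+N_{6\text{-}8}
-\frac{2N_{5\text{-}4}N_{4\text{-}1}}{N}\Big).
\end{gather}

\end{document}
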